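\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\norm[1]{\lVert#1\rVert_{p}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A short proof of sharp gradient stability]
{A short proof of explicit sharp gradient stability of the $L^{p}$-Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Yessirkegenov and Zhangirbayev: on a bounded convex domain, the deficit in the $L^p$-Poincar\'e inequality dominates an explicit multiple of the gradient distance to the optimizers, raised to the optimal power $\max\{2,p\}$. We recover their constant for $p\geq2$ and enlarge it for $1<p<2$. The eigenvalue equation enters through one identity, the singular range needs no Hardy inequality, and one family of examples proves optimality for every $p$. The argument also applies to an arbitrary bounded domain, with a constant that depends only on $p$ and on the ratio of the first two eigenvalues.
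\end{abstract}
\maketitle

\section{Introduction}

\subsection{$L^{p}$-Poincar\'e inequality and Dirichlet $p$-Laplacian}

Let $1<p<\infty$ and $n\geq2$. Throughout, $\Omega\subset\mathbb{R}^n$ is a bounded domain (an open connected set), functions are real-valued, and $\norm{\cdot}$ is the norm of $L^p(\Omega)$. The best constant $\lambda_1=\lambda_1(\Omega,p)$ in
\begin{align}\label{poincare}
\norm{\nabla u}^p\geq\lambda_1\norm{u}^p,\qquad u\in W_0^{1,p}(\Omega),
\end{align}
is the first eigenvalue of the Dirichlet $p$-Laplacian. Equality holds exactly on a line $\mathbb{R}u_1$, where $u_1$ is positive, bounded and of class $C^1$ in $\Omega$ (see \cite{Lin90,Tol84}). We normalize $\norm{u_1}=1$. The eigenvalue equation is
\begin{align}\label{weak}
\int_\Omega|\nabla u_1|^{p-2}\langle\nabla u_1,\nabla\varphi\rangle\,dx
=\lambda_1\int_\Omega u_1^{p-1}\varphi\,dx,\qquad\varphi\in W_0^{1,p}(\Omega),
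\end{align}
with the convention that $|\xi|^{p-2}\xi=0$ at $\xi=0$.

\subsection{Stability}

For $0\neq u\in W_0^{1,p}(\Omega)$, put
\begin{align*}
\delta(u):=1-\lambda_1\frac{\norm{u}^p}{\norm{\nabla u}^p},\qquad
d(u):=\inf_{c\in\mathbb{R}}\frac{\norm{\nabla(u-cu_1)}}{\norm{\nabla u}},
\end{align*}
and let $\alpha:=\max\{2,p\}$. The choice $c=0$ shows that $d(u)\leq1$. Gradient stability means a lower bound for $\delta(u)$ by a power of $d(u)$.

For the Sobolev inequality, such bounds are due to Bianchi and Egnell \cite{BE91} when $p=2$ and, with the sharp power $\alpha$, to Figalli and Zhang \cite{FZ22} when $1<p<n$. For \eqref{poincare}, Fleckinger-Pell\'e and Tak\'a\v{c} \cite{FPT02} treated $p>2$ on domains with connected $C^2$ boundary (see also \cite{BK23}) and left the range $1<p<2$ as a conjecture.

After bounding the $L^p$ distance in \cite{YZ26a}, Yessirkegenov and Zhangirbayev \cite[Theorem~3.1]{YZ26b} proved that, for convex $\Omega$ and all $1<p<\infty$,
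\begin{align}\label{YZ}
\delta(u)\geq C_{\Omega,p}\,d(u)^{\alpha},
\end{align}
and that $\alpha$ cannot be lowered. Their constant is
\begin{align}\label{YZ constant}
C_{\Omega,p}:=\frac{1}{(1+\rho)^{\alpha}}\times
\begin{cases}
c_{\mathrm{deg}}(p),&p\geq2,\\[1ex]
\underline{c}_{\mathrm{sing}}(p)\left(\dfrac{p-1}{2p-1}\right)^{2-p},&1<p<2.
\end{cases}
\end{align}
Here $\rho>p$ solves
\begin{align}\label{rho}
\rho^{p-1}(\rho-p)=\lambda_1\left(\frac{\diam(\Omega)}{\pi_p}\right)^p,
\qquad \pi_p:=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}.
\end{align}
It exists and is unique because $t^{p-1}(t-p)$ increases strictly from $0$ to $\infty$ on $[p,\infty)$. Further, $c_{\mathrm{deg}}(2):=1$ and $c_{\mathrm{deg}}(p):=(p-1)(1+r_0)^{2-p}$ for $p>2$, where $r_0$ is the positive zero of $r^{p-1}-(p-1)r-(p-2)$. Finally,
\begin{align}\label{c sing}
\underline{c}_{\mathrm{sing}}(p):=\inf_{s^2+t^2>0}
\frac{\left((1+s)^2+t^2\right)^{p/2}-1-ps}
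{\bigl(\sqrt{(1+s)^2+t^2}+1\bigr)^{p-2}(s^2+t^2)}.
\end{align}
In the sequel \cite{YZ26c}, they identify $c_{\mathrm{deg}}(p)$ as the best local stability constant for $p>2$ on domains with connected $C^2$ boundary. We know of no proof of \eqref{YZ} other than the original one.

\subsection{Main contributions}

We prove \eqref{YZ} and the optimality of $\alpha$, with $C_{\Omega,p}$ replaced by $\kappa_p(1+\rho)^{-\alpha}\geq C_{\Omega,p}$, where
\begin{align}\label{kappa}
\kappa_p:=
\begin{cases}
c_{\mathrm{deg}}(p),&p\geq2,\\[1ex]
\dfrac{p(p-1)}{2}\left(\dfrac23\right)^{2-p},&1<p<2.
\end{cases}
\end{align}
The proof is simpler than that of \cite{YZ26b} in three respects.

First, the original proof imports two remainder theorems from \cite{AYZ25,YZ26a}, which rest on separate vector inequalities from \cite{CKLL24,HT25,CT25}. We use none of these. The convexity we need follows, in both ranges of $p$, from the law of cosines and one-variable calculus.

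Second, for $1<p<2$ the original remainder carries a weight involving $u\nabla u_1/u_1$. It is controlled there by testing \eqref{weak} again to derive a Hardy inequality. This step disappears, and its removal is what improves the constant. The part of our proof that involves $u_1$ does not distinguish $p<2$ from $p\geq2$.

Third, optimality is proved in \cite{YZ26b} by a further expansion of the deficit, a comparison estimate for the distance, and two families of perturbations. We use one family of cones and the identity already at hand.

As a by-product, a few more lines give sharp gradient stability on every bounded domain (Theorem \ref{thm general}). In particular, the conjecture of \cite{FPT02}, settled in \cite{YZ26b} for convex domains and for $C^2$ domains, requires no assumption on the boundary.

\subsection{Strategy of the proof}

Let $\norm{\nabla u}=1$ and $\tau:=\norm{u_1\nabla(u/u_1)}$. The number $\tau$ is the same for all functions on the line $u+\mathbb{R}u_1$, and we read the ground state identity at two points of this line. At $u$ itself, uniform convexity of $L^p$ gives
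\begin{align*}
\delta(u)\geq\kappa_p\min\{\tau,1/2\}^{\alpha}.
\end{align*}
At the point of smallest $L^p$ norm, a weighted Poincar\'e inequality gives $d(u)\leq(1+\rho)\tau$. This second estimate and its derivation are due to Yessirkegenov and Zhangirbayev \cite{YZ26b}; we reprove it in full. The truncation at $1/2$ costs nothing, since $d(u)\leq1$ and $1+\rho>2$. Hence no upper bound for $\tau$ is ever required, which is why the Hardy inequality can be dropped.

\subsection{Structure of the paper}

Section \ref{sec preliminaries} states two elementary propositions and the two classical theorems that we quote. The results are formulated in Section \ref{sec main}, and all proofs are given in Section \ref{sec proofs}.

\section{Preliminary results}\label{sec preliminaries}

We keep the notation of \cite{YZ26b} for the Taylor remainder of $|\cdot|^p$.

\begin{defn}
For $\xi,\eta\in\mathbb{R}^n$, set
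\begin{align*}
C_p(\xi,\eta):=|\xi|^p-|\xi-\eta|^p-p|\xi-\eta|^{p-2}\langle\xi-\eta,\eta\rangle.
\end{align*}
\end{defn}

The first proposition is the well-known ground state, or Picone, identity; compare \cite{AH98}, \cite[Section~2.3]{FS08} and \cite{AYZ25}.

\begin{prop}\label{prop identity}
Let $g$ be a bounded Lipschitz function on $\Omega$. Put $w:=gu_1$, $Y:=g\nabla u_1$ and $V:=u_1\nabla g$, so that $\nabla w=Y+V$. Then
\begin{align}\label{identity}
\lambda_1\norm{w}^p=\norm{Y}^p+p\int_\Omega|Y|^{p-2}\langle Y,V\rangle\,dx
=\norm{\nabla w}^p-\int_\Omega C_p(\nabla w,V)\,dx.
\end{align}
\end{prop}

The second concerns arbitrary vector fields and is a form of the uniform convexity of $L^p$ (see \cite{Han56,Xu91}). For $p>2$, the underlying pointwise inequality is stated with its sharp constant in \cite[(2.13)]{FS08}, and the constant is evaluated in terms of $r_0$ in \cite{HT25,YZ26a,YZ26c}. For $p<2$, pointwise inequalities of the same type appear in \cite{Lin90,CT25}. We give a complete proof.

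\begin{prop}\label{prop convexity}
Let $X,V\in L^p(\Omega;\mathbb{R}^n)$ with $\norm{X}=1$. Then
\begin{align}\label{convexity}
\int_\Omega C_p(X,V)\,dx\geq\kappa_p\min\{\norm{V},1/2\}^{\alpha}.
\end{align}
\end{prop}

Convexity of $\Omega$ enters only through the next two theorems, both of which are also quoted in \cite{YZ26b}. The first is due to Sakaguchi \cite{Sak87}; for a statement without smoothness of the boundary, see \cite[Theorem~1.1]{MRS24}.

\begin{thm}[\cite{Sak87,MRS24}]\label{thm logconcave}
If $\Omega$ is convex, then $\log u_1$ is concave in $\Omega$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{FNT12}}]\label{thm FNT}
Let $\Omega$ be convex and let $\omega$ be a positive log-concave function on $\Omega$. Then every Lipschitz function $f$ on $\Omega$ satisfies
\begin{align*}
\min_{c\in\mathbb{R}}\int_\Omega|f-c|^p\omega\,dx
\leq\left(\frac{\diam(\Omega)}{\pi_p}\right)^p\int_\Omega|\nabla f|^p\omega\,dx.
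\end{align*}
\end{thm}

\section{Main results}\label{sec main}

\begin{thm}\label{thm main}
Let $1<p<\infty$, $n\geq2$ and let $\Omega\subset\mathbb{R}^n$ be a bounded convex domain. Let $\rho$ and $\kappa_p$ be given by \eqref{rho} and \eqref{kappa}, and let $\alpha=\max\{2,p\}$. Then every nonzero $u\in W_0^{1,p}(\Omega)$ satisfies
\begin{align}\label{main}
1-\lambda_1\frac{\norm{u}^p}{\norm{\nabla u}^p}
\geq\frac{\kappa_p}{(1+\rho)^{\alpha}}
\inf_{c\in\mathbb{R}}\left(\frac{\norm{\nabla(u-cu_1)}}{\norm{\nabla u}}\right)^{\alpha}.
\end{align}
No inequality of this form holds with a smaller exponent and a positive constant.
\end{thm}

\begin{rem}\label{rem constants}
Theorem \ref{thm main} contains \eqref{YZ}. For $p\geq2$ the two constants coincide. For $1<p<2$, taking $t=0$ and $s\to0$ in \eqref{c sing} gives $\underline{c}_{\mathrm{sing}}(p)\leq2^{1-p}p(p-1)$. Since $\frac{2p-2}{2p-1}<\frac23$ in this range,
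\begin{align*}
\underline{c}_{\mathrm{sing}}(p)\left(\frac{p-1}{2p-1}\right)^{2-p}
\leq\frac{p(p-1)}{2}\left(\frac{2p-2}{2p-1}\right)^{2-p}<\kappa_p.
\end{align*}
Thus the constant in \eqref{main} exceeds \eqref{YZ constant}, by a factor that tends to infinity as $p\to1$.
\end{rem}

For general domains we use the second eigenvalue in its mountain-pass form \cite{CFG99},
\begin{align}\label{lambda2}
\lambda_2:=\inf_{\gamma}\max_{w\in\gamma}\norm{\nabla w}^p,
\end{align}
where $\gamma$ runs over the continuous paths from $u_1$ to $-u_1$ in $\{w\in W_0^{1,p}(\Omega):\norm{w}=1\}$. One always has $\lambda_2>\lambda_1$. Indeed, every such path meets the hyperplane $\int_\Omega u_1^{p-1}w\,dx=0$. On this hyperplane the Rayleigh quotient attains its minimum by Rellich's theorem, and a minimizer is not a multiple of $u_1$.

\begin{thm}\label{thm general}
Let $1<p<\infty$, $n\geq2$ and let $\Omega\subset\mathbb{R}^n$ be any bounded domain. Then every nonzero $u\in W_0^{1,p}(\Omega)$ satisfies
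\begin{align}\label{general}
\delta(u)\geq\kappa_p\left(\frac{\lambda_2-\lambda_1}{2p\,\lambda_2}\right)^{\alpha}d(u)^{\alpha},
\end{align}
and the exponent $\alpha$ is again optimal.
\end{thm}

In \cite{CH26,YZ26b}, formula \eqref{lambda2} serves to deduce a spectral gap from stability. Theorem \ref{thm general} goes in the opposite direction.

\begin{rem}
Let $u^{\perp}:=u-\bigl(\int_\Omega uu_1\,dx\big/\int_\Omega u_1^2\,dx\bigr)u_1$. The linear map $u\mapsto u^\perp$ is bounded on $W_0^{1,p}(\Omega)$ and vanishes on $\mathbb{R}u_1$, so $\norm{\nabla u^\perp}\leq C\,d(u)\norm{\nabla u}$. For $1<p<2$, \eqref{general} therefore yields
\begin{align*}
\norm{\nabla u}^p-\lambda_1\norm{u}^p\geq c(\Omega,p)\,\norm{\nabla u}^{p-2}\norm{\nabla u^\perp}^2,
\qquad c(\Omega,p)>0,
\end{align*}
which is the inequality conjectured in \cite[Section~8]{FPT02}. The proof for $C^2$ domains in \cite{YZ26b} uses regularity of $u_1$ up to the boundary, the Hopf lemma and a Poincar\'e inequality on John domains. None of these is needed here.
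\end{rem}

\begin{rem}
The proof of Theorem \ref{thm general} does not use Theorems \ref{thm logconcave} and \ref{thm FNT}. They serve only to give the constant in \eqref{main} its geometric form, and some input of this strength is unavoidable for that purpose. Indeed, for $p=2$, inserting a second eigenfunction in \eqref{main} gives
\begin{align*}
\lambda_2-\lambda_1\geq\frac{\lambda_1}{(1+\rho)^2}=\frac{\rho(\rho-2)}{(1+\rho)^2}\,\frac{\pi^2}{\diam(\Omega)^2}.
\end{align*}
On thin domains $\rho\to\infty$, and this is asymptotically the gap estimate of Yu and Zhong \cite{YZ86}.
\end{rem}

\section{Proofs}\label{sec proofs}

\begin{proof}[\textbf{Proof of Proposition \ref{prop identity}}]
Since $|g|^p$ is bounded and Lipschitz, $\varphi:=|g|^pu_1$ belongs to $W_0^{1,p}(\Omega)$, and $\nabla\varphi=|g|^{p-2}g\,(Y+pV)$. With this $\varphi$, equation \eqref{weak} is the first equality in \eqref{identity}. The second is the definition of $C_p$, because $\nabla w-V=Y$.
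\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop convexity}}]
We bound $C_p(\xi,\eta)$ pointwise. By homogeneity and continuity, it is enough to do so when $|\eta|=1$ and $\xi\neq\eta$. Put $a:=|\xi|$ and $b:=|\xi-\eta|>0$, so that $|a-b|\leq1\leq a+b$. The law of cosines, $2\langle\xi-\eta,\eta\rangle=a^2-b^2-1$, gives
\begin{align*}
C_p(\xi,\eta)=G(a,b):=\bigl[a^p-b^p-pb^{p-1}(a-b)\bigr]+\frac p2\,b^{p-2}\bigl(1-(a-b)^2\bigr).
\end{align*}
For $p=2$ we have $G=1$, and \eqref{convexity} follows.

\smallskip
\noindent\textbf{(i) Case $1<p<2$.} By Taylor's theorem, the square bracket equals $\frac{p(p-1)}2z^{p-2}(a-b)^2$ for some $z>0$ between $a$ and $b$. As $z,b\leq a+1$ and $p-1<1$, we get $G(a,b)\geq\frac{p(p-1)}{2}(a+1)^{p-2}$. Hence
\begin{align*}
C_p(X,V)\geq\frac{p(p-1)}{2}\,W^{p-2}|V|^2,\qquad W:=|X|+|V|,
\end{align*}
where the right-hand side is read as $0$ if $W=0$. Let $\tau:=\norm{V}$, so that $\norm{W}\leq1+\tau$. H\"older's inequality with exponents $2/p$ and $2/(2-p)$ gives
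\begin{align*}
\int_\Omega W^{p-2}|V|^2\,dx\geq\norm{W}^{p-2}\norm{V}^2\geq(1+\tau)^{p-2}\tau^2.
\end{align*}
The last expression increases with $\tau$, so it is at least $(3/2)^{p-2}\min\{\tau,1/2\}^2$. This proves \eqref{convexity}.

\smallskip
\noindent\textbf{(ii) Case $p>2$.} Since $\partial_aG=pa(a^{p-2}-b^{p-2})$, the function $G(\cdot,b)$ decreases on $[0,b]$ and increases on $[b,\infty)$. If $b\leq\frac12$, then $a\geq1-b\geq b$, so $G(a,b)\geq G(1-b,b)$. If $b\geq\frac12$, then $G(a,b)\geq G(b,b)=\frac p2b^{p-2}\geq G(\frac12,\frac12)$. It therefore suffices to consider $a+b=1$. In terms of $r:=a/b$, we then have
\begin{align*}
G=\frac{r^p+pr+p-1}{(1+r)^p},\qquad
\frac{dG}{dr}=p\,\frac{r^{p-1}-(p-1)r-(p-2)}{(1+r)^{p+1}}.
\end{align*}
The last numerator is convex, negative at $0$ and positive for large $r$, so $G$ is smallest at $r_0$. There $r_0^p=(p-1)r_0^2+(p-2)r_0$, and so $G=(p-1)(1+r_0)^{2-p}=\kappa_p$. Thus $C_p(X,V)\geq\kappa_p|V|^p$, and integration gives \eqref{convexity}.
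\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm main}}]
Convexity of $\Omega$ is used only in part (ii).

\smallskip
\noindent\textbf{(i) Two readings of the identity.} Both $\delta$ and $d$ are continuous and homogeneous of degree zero on $W_0^{1,p}(\Omega)\setminus\{0\}$. We may therefore assume that $u\in C_0^\infty(\Omega)$ and $\norm{\nabla u}=1$. Then $f:=u/u_1$ is a nonzero $C^1$ function with compact support in $\Omega$. In particular, it is bounded and Lipschitz, and $\tau:=\norm{u_1\nabla f}>0$.

Identity \eqref{identity} with $g=f$, together with \eqref{convexity}, gives
\begin{align*}
\delta(u)=\int_\Omega C_p(\nabla u,u_1\nabla f)\,dx\geq\kappa_p\min\{\tau,1/2\}^{\alpha}.
\end{align*}
Since $d(u)\leq1$, it follows that, for any $K\geq2$,
\begin{align}\label{reduction}
d(u)\leq K\tau\quad\Longrightarrow\quad\delta(u)\geq\kappa_pK^{-\alpha}d(u)^{\alpha}.
\end{align}
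Now let $c\in\mathbb{R}$ and take $g=f-c$, so that $w=u-cu_1$ and still $\norm{V}=\tau$. Put $s:=\norm{(f-c)\nabla u_1}$. The triangle inequality gives
\begin{align}\label{triangle}
d(u)\leq\norm{\nabla(u-cu_1)}\leq s+\tau,
\end{align}
while \eqref{identity} and H\"older's inequality give
\begin{align}\label{key}
s^{p-1}(s-p\tau)\leq\lambda_1\norm{u-cu_1}^p.
\end{align}

\smallskip
\noindent\textbf{(ii) Choice of $c$.} The weight $\omega=u_1^p$ is log-concave by Theorem \ref{thm logconcave}. By Theorem \ref{thm FNT} and \eqref{rho}, there is $c\in\mathbb{R}$ with
\begin{align*}
\lambda_1\norm{u-cu_1}^p=\lambda_1\int_\Omega|f-c|^pu_1^p\,dx\leq\rho^{p-1}(\rho-p)\,\tau^p.
\end{align*}
As $t^{p-1}(t-p)$ is strictly increasing for $t\geq p$, \eqref{key} forces $s\leq\rho\tau$. Hence $d(u)\leq(1+\rho)\tau$ by \eqref{triangle}, and \eqref{reduction} with $K=1+\rho$ is \eqref{main}.

\smallskip
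\noindent\textbf{(iii) Optimality of the exponent.} Since $u_1$ is $C^1$ and not constant, we can choose coordinates so that $\partial_1u_1>0$ on a closed ball $\overline{B_R}\subset\Omega$ centered at the origin. For $0<\varepsilon\leq R$ and $0<t\leq t_0$, let
\begin{align*}
h(x):=t\,(\varepsilon-|x|)_+,\qquad u:=u_1+h.
\end{align*}
Here $t_0>0$ is small. Both $t_0$ and the constants implied by $\lesssim$ and $\gtrsim$ are independent of $t$ and $\varepsilon$.

Apply \eqref{identity} with $g=1+h/u_1$. The fields $\nabla h$ and $V=\nabla h-h\nabla u_1/u_1$ vanish a.e.\ outside $B_\varepsilon$ and satisfy $|\nabla h|+|V|\lesssim t$. So, if $t_0$ is small enough, $\norm{\nabla u}$ lies between two positive constants. Moreover, at a.e.\ point of $B_\varepsilon$, the segment from $\nabla u-V$ to $\nabla u$ stays in a fixed compact subset of $\mathbb{R}^n\setminus\{0\}$. The Hessian of $|\cdot|^p$ is bounded on this set, whence $C_p(\nabla u,V)\lesssim|V|^2$ and
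\begin{align}\label{upper}
\delta(u)\lesssim t^2\varepsilon^n.
\end{align}

Next, for every $c\in\mathbb{R}$,
\begin{align*}
\partial_1(u-cu_1)=(1-c)\,\partial_1u_1-t\,\frac{x_1}{|x|}\qquad\text{a.e.\ in }B_\varepsilon.
\end{align*}
The first term does not change sign in $B_\varepsilon$. Thus on one of the half-balls $B_\varepsilon\cap\{\pm x_1>0\}$ the two terms do not cancel, and there $|\nabla(u-cu_1)|\geq t|x_1|/|x|$. Integrating over that half-ball, we obtain
\begin{align}\label{lower}
d(u)\gtrsim t\,\varepsilon^{n/p}.
\end{align}

Suppose that $\delta\geq C_*d^{\beta}$ on $W_0^{1,p}(\Omega)\setminus\{0\}$ for some $C_*,\beta>0$. By \eqref{upper} and \eqref{lower},
\begin{align*}
t^{\beta-2}\,\varepsilon^{n(\beta-p)/p}\lesssim1.
\end{align*}
Letting $t\to0$ with $\varepsilon$ fixed gives $\beta\geq2$, and letting $\varepsilon\to0$ with $t$ fixed gives $\beta\geq p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm general}}]
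Parts (i) and (iii) above hold on every bounded domain, so only the choice of $c$ has to change. Let $u$ and $\tau$ be as in part (i). Since $u$ has compact support, it is not a multiple of $u_1$. After normalization in $L^p(\Omega)$, the functions $u_1\cos\theta+u\sin\theta$, $0\leq\theta\leq\pi$, form a path admissible in \eqref{lambda2}. Their Rayleigh quotient is therefore at least $\lambda_2$ for some $\theta$, and $0<\theta<\pi$ because $\lambda_2>\lambda_1$. With $c:=-\cot\theta$, this and \eqref{triangle} give $\lambda_2\norm{u-cu_1}^p\leq(s+\tau)^p$.

By convexity, $s^p\geq(s+\tau)^p-p(s+\tau)^{p-1}\tau$. Hence \eqref{key} yields
\begin{align*}
(s+\tau)^p-2p(s+\tau)^{p-1}\tau\leq s^{p-1}(s-p\tau)\leq\frac{\lambda_1}{\lambda_2}(s+\tau)^p.
\end{align*}
Thus $d(u)\leq s+\tau\leq K\tau$ with $K:=2p\lambda_2/(\lambda_2-\lambda_1)>2$, and \eqref{reduction} gives \eqref{general}.
\end{proof}

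\end{document}
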